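\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[titletoc,title]{appendix}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\B}{\mathcal B}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\title{The critical coupling of a leaky integrate-and-fire neural network:\\ global stability and periodic solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An excitatory network of leaky integrate-and-fire neurons fires asynchronously when it is weakly coupled and rhythmically when the coupling is stronger. We locate this transition for the mean-field equation with synaptic jumps of size $h$, when $h$ is small and the mean external drive $I$ exceeds the firing threshold $1$. For $I\geq1.002$ there is an explicit critical coupling $J_c$, independent of $h$. Below $J_c$ the steady state attracts every global measure solution exponentially fast. Above $J_c$ it is unstable, and there is a periodic solution that does not blow up. For $1<I<1.002$ the same holds, except possibly on an explicit interval of couplings below $J_c$. In all cases stability holds for $J\leq29$, which contains the moderate regime $J<1$ left open by Dumont and Gabriel. The proof of stability combines an entropy balance for the spike times with a sharp lower bound on the Fisher information.
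\end{abstract}

\section{Introduction}

A population of excitatory neurons receiving noisy input can behave in two ways. Its spikes may be spread evenly in time, or they may gather into a collective rhythm. Mean-field theory turns the choice between these regimes into a question about the long time behaviour of a nonlinear partial differential equation, see \cite{CR} for a survey.

We consider leaky integrate-and-fire (LIF) neurons. The potential $v$ of such a neuron decays at rate one and increases by $h$ at each input. When an input brings it to the threshold $1$ or beyond, the neuron fires and restarts from $v_r\in(0,1)$. Inputs come from outside at rate $\sigma_0$, and from the network, where each spike reaches $J$ neurons on average. For a large network the density of potentials solves \cite{OKS}
\begin{equation}\label{eq:LIF}
\begin{gathered}
\partial_tp-\partial_v(vp)+\sigma(t)\big[p(t,v)-p(t,v-h)\1_{[h,1)}(v)\big]=r(t)\,\delta_{v_r},\qquad p(t,1)=0,\\
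r(t)=\sigma(t)\int_{1-h}^1p(t,v)\,dv,\qquad \sigma(t)=\sigma_0+Jr(t).
\end{gathered}
\end{equation}
Here $r$ is the firing rate and $\sigma$ the total input rate. A steady state represents asynchronous activity, and a periodic solution represents a rhythm.

The rigorous results on \eqref{eq:LIF} concern the two ends of the range of $J$. Dumont and Henry proved that solutions are global when $J<1$ \cite{DH1}, and that they all blow up when $J\geq1+(1-v_r)/h$ and $h\sigma_0>1$ \cite{DH2}. Dumont and Gabriel \cite{DG} developed the theory of measure solutions. They found a steady state for $J<1+\lfloor(1-v_r)/h\rfloor$, and proved that it is unique and globally stable when
\[J<(5-2\sqrt6)\,(h/4)^{\sigma_0+1}.\]
They observed that simulations suggest a critical coupling between asynchrony and synchrony, and left uniqueness and stability at moderate coupling as their first open problem.

The mechanism of the transition is understood at a formal level. Excitation draws spike times together and noise spreads them apart. Kuramoto \cite{Ku} described this competition by a phase reduction, and linear stability analyses of asynchronous states appear in \cite{AvV,Ge,FvV}. For the population equation with excitatory feedback, Sirovich, Omurtag and Lubliner \cite{SOL} derived a criterion for the critical gain and described Hopf bifurcations. These works do not give proofs about the nonlinear dynamics. For the diffusion approximation of \eqref{eq:LIF}, stability is known at weak coupling \cite{CCP,CPSS}, locally under a spectral condition \cite{CCR}, and globally for inhibitory networks \cite{Bh}. For neurons that fire at a random rate instead of a threshold, periodic solutions near a Hopf point were constructed in \cite{CTV}. We know of no earlier proof, for a noisy excitatory LIF network, that the asynchronous state attracts globally up to the coupling at which it loses stability.

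We prove this for small jumps and suprathreshold drive, that is, for $h\to0$ with $I=h\sigma_0>1$ fixed. The critical coupling turns out to be of order one, far below the value of order $1/h$ at which blow-up is known to be unavoidable. For each coupling above it we also construct a periodic solution.

\medskip
Section~\ref{sec:main} states the results. Section~\ref{sec:lin} studies a neuron with prescribed input, through the renewal equation for its spike times. Section~\ref{sec:stab} proves global stability, and Section~\ref{sec:osc} treats the oscillatory regime. Estimates on the interspike interval are proved in the appendix.

\section{Main results}\label{sec:main}

Put $A=[1-h,1]$ and $\B f(v)=f(v+h)\1_{[0,1-h)}(v)+f(v_r)\1_A(v)-f(v)$, and write $\mu f=\int f\,d\mu$. As in \cite{DG}, a \emph{solution} is a weak*-continuous family $(\mu_t)$ of probability measures on $[0,1]$ such that
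\begin{equation}\label{eq:weak}
\mu_tf=\mu_0f+\int_0^t\mu_s\big(-vf'+\sigma(s)\B f\big)\,ds\qquad\text{for all }f\in C^1([0,1]),
\end{equation}
where $m(t)=\mu_t(A)$ and the rate $\sigma=\sigma_0/(1-Jm)$ is positive and locally integrable. The firing rate is $r=\sigma m$.

Throughout, $v_r\in(0,1)$ and $I>1$ are fixed and $\sigma_0=I/h$. A neuron with constant drive $I$ follows $\dot v=I-v$. Its period, frequency and phase response are
\[T=\log\frac{I-v_r}{I-1},\qquad\omega=\frac{2\pi}T,\qquad Z(u)=\frac{\e^u}{I-v_r}\quad(0\leq u\leq T).\]
Set $\zeta=Z(T)-Z(0)$ and $D=\frac I2\int_0^TZ^2$. The critical coupling is
\begin{equation}\label{eq:Jc}
J_c=\frac{DT(1+\omega^2)}{\zeta}=\frac I4\Big(\frac1{I-1}+\frac1{I-v_r}\Big)\Big(T+\frac{4\pi^2}T\Big).
\end{equation}
We also define
\[J_*=\frac{DT\omega^2}\zeta\min\big(2,1+\omega^{-2}\big).\]
Then
\[J_*=J_c\quad\text{whenever }T\leq2\pi,\text{ and in particular whenever }I\geq1.002.\]
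In all cases $J_c\geq J_*\geq\pi^2(\e^T+1)/T\geq3\pi^2>29$.

Fix $0<\varepsilon<1/(J_c+1)$. There is $h_0=h_0(v_r,I,\varepsilon)>0$ such that the following three theorems hold for all $h\leq h_0$.

\begin{theorem}\label{th:wp}
Let $0\leq J\leq1/\varepsilon$. Equation~\eqref{eq:LIF} has exactly one steady state $\bar\mu$. An initial probability measure generates a unique global solution if $J<1$, or if it gives mass at most $1/(5J)$ to every closed interval of length $h$. Any solution that exists beyond time $t_1=(1-v_r)/(4I)$ extends to a global solution.
\end{theorem}

\begin{theorem}\label{th:stab}
Let $0\leq J\leq J_*-\varepsilon$. There are $C,a>0$, depending only on the parameters of the equation, such that every global solution satisfies
\[\|\mu_t-\bar\mu\|_\TV\leq C\e^{-at}\|\mu_0-\bar\mu\|_\TV\qquad\text{for all }t\geq0.\]
\end{theorem}

\begin{theorem}\label{th:osc}
Let $J_c+\varepsilon\leq J\leq1/\varepsilon$.
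\begin{enumerate}
\item[(i)] The steady state is unstable: there is a nonstationary solution on $(-\infty,0]$ that tends to $\bar\mu$ in total variation as $t\to-\infty$.
\item[(ii)] There is a periodic solution with minimal period $P$ such that
\[|P-T|\leq C\sqrt h,\qquad\sup_t m(t)\leq C\sqrt h,\qquad\Big|\int_0^Pr(t)\,\e^{-2\pi it/P}dt\Big|\geq c,\]
where $C,c>0$ do not depend on $h$ or $J$.
\end{enumerate}
\end{theorem}

Thus, when $T\leq2\pi$, the thresholds for global stability, local stability and absence of periodic solutions all converge to $J_c$ as $h\to0$. When $J<1$, every initial measure converges to $\bar\mu$. The periodic solutions have an amplitude of order one, and stay far from the blow-up condition $Jm=1$.

\medskip
The following heuristic, in the spirit of \cite{Ku}, explains \eqref{eq:Jc}. It is not used in the proofs. Each cycle adds to a spike time a noise of variance $2Dh$, and advances it by $h$ times a weighted average $b$ of the recurrent input. Over $1/h$ cycles, the profile $\rho$ of the firing rate on the circle $\T=\R/T\Z$ should therefore obey
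\[\partial_t\rho=D\rho''+(b\rho)',\qquad b'+b=J\zeta(\rho-1/T).\]
The $k$-th Fourier mode of the uniform state grows when $J\zeta>DT(1+k^2\omega^2)$. The entropy $\int\rho\log\rho$ has derivative $-D\int\rho'^2/\rho+\int b'\rho$. What makes the linear threshold a global one is the inequality
\begin{equation}\label{eq:fisher}
\int_\T\frac{\rho'^2}\rho\geq4\pi^2\sum_{k\neq0}\Big(2-\frac1{k^2}\Big)|\hat\rho_k|^2,\qquad\hat\rho_k=\frac1T\int_\T\rho\,\e^{-ik\omega x}dx,
\end{equation}
for probability densities, which is sharp for the first mode. In Section~\ref{sec:stab} we prove a version of it on the line and apply it directly to the firing rate of \eqref{eq:LIF}. For gradient flows on the torus, the question whether linear and global thresholds coincide is studied in \cite{CGPS}.

\section{The linear case}\label{sec:lin}

In this section the rate $\sigma(t)$ is prescribed. Let $V_t$ be the potential of one neuron whose inputs form a Poisson process $N$ of intensity $\sigma$. Its law is the only solution of \eqref{eq:weak}. Indeed, integration along the characteristics turns \eqref{eq:weak} into a Volterra equation with the bounded operator $\B$, and Gr\"onwall's lemma applies. The spike times have mean measure $r(t)\,dt$.

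The constants $C_h$ and $\gamma>0$ may depend on $h$, while $C$ and $c>0$ do not. The symbols $o(\cdot)$ and $O(\cdot)$ refer to $h\to0$, and $h$ is always taken small enough.

For a constant rate, the law at time $\log(4/h)$ dominates a fixed positive multiple of the Lebesgue measure on $[h/2,h]$, whatever the initial law \cite[proof of Theorem~3.3]{DG}. This remains true, uniformly, for all $\sigma$ with values in $[\sigma_0/2,2\sigma_0]$, since the inputs in excess of rate $\sigma_0/2$ are absent with probability bounded below. Doeblin's argument and Duhamel's formula then give, for two such rates and $s\leq t$,
\begin{equation}\label{eq:forget}
\|\mu_t-\mu'_t\|_\TV\leq C_h\e^{-\gamma(t-s)}\|\mu_s-\mu'_s\|_\TV+C_h\int_s^t\e^{-\gamma(t-u)}|\sigma-\sigma'|(u)\,du.
\end{equation}
Consequently such a rate, defined on $\R$, drives a unique solution defined for all $t\in\R$. We call it the \emph{entire solution}. It is periodic if $\sigma$ is, and it has $\inf m>0$ because $A$ can be reached from $[h/2,h]$.

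\begin{lemma}\label{lm:bounds}
There is $K=K(v_r,I)$ with the following property. Suppose that $\sigma\geq\sigma_0/2$, that $\int_t^{t+1}(\sigma-\sigma_0)_+\leq\Lambda$ for all $t\geq0$, and that $h$ is small in terms of $\Lambda$. Then $\int_t^{t+1}r\leq K$ for all $t\geq0$, and
\[m(t)\leq K\sqrt h\quad(t\geq t_1),\qquad m(t)\leq2\sup_x\mu_0([x,x+h])+Kh\quad(t\leq t_1).\]
\end{lemma}

\begin{proof}
Two consecutive spikes are separated by at least $(1-v_r)/h$ inputs, so
\begin{equation}\label{eq:count}
\int_t^{t+1}r\leq1+\frac h{1-v_r}\int_t^{t+1}\sigma.
\end{equation}
This gives the first bound. We take $K\geq2+2I/(1-v_r)$.

Let $s=(t-t_1)_+$. The number of inputs in $(s,t]$ is Poisson with mean at most $(1-v_r)/(4h)+\Lambda$. A neuron that fires in $(s,t]$ and lies in $A$ at time $t$ has received at least $(1-v_r)/h-1$ of them. By Chebyshev's inequality this has probability at most $Ch$. A neuron that does not fire has
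\[V_t=V_s\e^{s-t}+Y,\qquad Y=h\int_s^t\e^{u-t}dN_u,\]
with $Y$ independent of $V_s$. For $t\leq t_1$ we condition on $Y$ and use $\e^{t_1}<2$. For $t\geq t_1$ and $|\xi|\leq1/h$ we have
\[|\E\e^{i\xi Y}|=\exp\Big(-\int_s^t\sigma(u)\big(1-\cos(\xi h\e^{u-t})\big)du\Big)\leq\e^{-ch\xi^2}.\]
Esseen's inequality \cite{Es}, $\sup_x\P(x\leq Y\leq x+h)\leq Ch\int_{-1/h}^{1/h}|\E\e^{i\xi Y}|\,d\xi$, then gives the bound $C\sqrt h$.
\end{proof}

From now on we fix a large constant $\Lambda$, on which $C$ and $c$ may depend, and a reference rate $\bar\sigma\in[\sigma_0,\sigma_0+\Lambda]$. All estimates are uniform in $\bar\sigma$. The symbols $\P$ and $\E$ refer to a neuron that starts from $v_r$ at time $0$ and receives inputs at rate $\bar\sigma$. Let $\tau$ be its first spike time, and set
\[\tilde N_t=N_t-\bar\sigma t,\qquad\Gamma=h\int_0^TZ(u)\,d\tilde N_u.\]
The next lemma is proved in Appendix~\ref{app}.

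\begin{lemma}\label{lm:isi}
We have
\begin{enumerate}
\item[(i)] $\P(\tau>t)\leq C\e^{-4t}$, and $\E|\tau-T|^p\leq C_ph^{p/2}$ for every $p\geq1$;
\item[(ii)] $\E(\tau-T+\Gamma)^2=o(h)$ and $\Var\tau=2Dh+o(h)$;
\item[(iii)] $1-\E\cos(\xi\tau)\geq c\min(1,h\xi^2)$ for all $\xi\in\R$.
\end{enumerate}
\end{lemma}

We now perturb the rate to $\sigma=\bar\sigma+g$. We call $g$ \emph{admissible} if
\[|g|\leq\Lambda h^{-1/2},\qquad\sup_t\int_t^{t+1}|g|\leq\Lambda,\]
and $g$ is either compactly supported or periodic with period in $[T/2,2T]$. Integrals without bounds, and the $L^2$ norm $\|\cdot\|$, are taken over $\R$ in the first case and over one period in the second.

Let $r$ be the firing rate of the entire solution, let $\bar r$ be its value for $g=0$, and put $\tilde r=r-\bar r$. In the compactly supported case $\tilde r$ vanishes near $-\infty$ and decays exponentially at $+\infty$, by \eqref{eq:forget}. Lemma~\ref{lm:bounds} and the Sobolev inequality on unit intervals give
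\begin{equation}\label{eq:rb}
r\leq Ch^{-1/2},\qquad\int_t^{t+1}r\leq K,\qquad\int r\,\phi^2\leq C\|\phi\|_{H^1}^2\quad(\phi\in H^1).
\end{equation}

For $s\in\R$, let $L_s(u)$ be the likelihood ratio on $[0,u]$ of inputs at rate $\bar\sigma+g(s+\cdot)$ with respect to inputs at rate $\bar\sigma$. It solves $dL_s(u)=L_s(u-)\,\bar\sigma^{-1}g(s+u)\,d\tilde N_u$. Put $\theta=\max(\tau,T)$ and $L_s=L_s(\theta)$. Admissibility gives
\[\E L_s(u)^4\leq\exp\Big(\frac C{\bar\sigma}\int_s^{s+u}g^2\Big)\leq\e^{C\sqrt h(1+u)}.\]
By It\^o's isometry, the Cauchy--Schwarz inequality and Lemma~\ref{lm:isi}(i),
\begin{equation}\label{eq:L}
\E(L_s-1)^2=\int_0^\infty\frac{g(s+u)^2}{\bar\sigma}\,\E\big[L_s(u)^2\1_{\theta>u}\big]du\leq Ch\,d(s)^2,\qquad d(s)^2:=\int_0^\infty\e^{-u}g(s+u)^2du.
\end{equation}
Fubini's theorem and \eqref{eq:rb} give $\int r\,d^2\leq C\|g\|^2$.

After a spike at time $s$ the neuron restarts from $v_r$ with independent inputs. Every spike follows exactly one previous spike, and there is exactly one last spike before any time $t$. These facts give the renewal identities (compare \cite{Ge})
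\begin{align}
\int r(s)\,\E\big[L_s\varphi(s+\tau)\big]\,ds&=\int r\varphi,\label{eq:R1}\\
\int_{-\infty}^tr(s)\,\E\big[L_s\1_{\tau>t-s}\big]\,ds&=1.\label{eq:R2}
\end{align}
Here $\varphi$ is integrable, with the same period as $g$ in the periodic case. In particular $\bar r=1/\E\tau\to1/T$.

The next proposition says that the response has little energy at high frequencies, that it is almost $T$-periodic with mean zero, and that the perturbation acts on spike times through
\begin{equation}\label{eq:b}
b(s)=\int_0^TZ(u)\,g(s+u)\,du,\qquad b'+b=Z(T)\,g(\cdot+T)-Z(0)\,g.
\end{equation}

\begin{proposition}\label{pr:resp}
Uniformly over admissible $g$, the following estimates hold.
\begin{enumerate}
\item[(i)] For $1\leq R\leq h^{-1/2}$, the part of $\tilde r$ with frequencies $|\xi|\geq R$ has norm at most $CR^{-1/2}\|g\|$.
\item[(ii)] $\|\1_{[0,T]}*\tilde r\|\leq C\sqrt h\,(\|g\|+\|\tilde r\|)$.
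\item[(iii)] For $\varphi\in H^3\cap L^1$,
\[\int r(s)\big[\varphi(s)-\E\varphi(s+\tau)\big]ds=-h\int r(s)\,b(s)\,\varphi'(s+T)\,ds+o(h)\,\|g\|\,\|\varphi\|_{H^3}.\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $q=\sqrt r$. For a bounded random variable $X$, the entropy inequality gives
\[\E[L_sX]\leq\E[L_s\log L_s]+\log\E\e^X\leq\E(L_s-1)^2+\E\e^X-1.\]
Take $X=\log\big(q(s+\tau)/q(s)\big)$, multiply by $r(s)$ and integrate. The left side vanishes by \eqref{eq:R1} with $\varphi=\frac12\log(r/\bar r)$. Since $\int(r(\cdot+\tau)-r)=0$, we obtain
\[\frac12\,\E\|q(\cdot+\tau)-q\|^2=\int q(s)\,\E\big[q(s)-q(s+\tau)\big]ds\leq Ch\|g\|^2.\]
By Plancherel's theorem and Lemma~\ref{lm:isi}(iii), it follows that
\[\|q-q(\cdot-\ell)\|^2\leq C\max(h,\ell^2)\,\|g\|^2\qquad\text{for all }\ell>0.\]

Let $r_\ell(t)=\ell^{-1}\int_{t-\ell}^tr$. For $\sqrt h\leq\ell\leq8$ we have $r_\ell\leq C/\ell$. Since $r_\ell-r_{2\ell}=\frac12(r_\ell-r_\ell(\cdot-\ell))$, the Cauchy--Schwarz inequality gives
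\[\|r_\ell-r_{2\ell}\|^2\leq\|r_\ell\|_\infty\,\|q-q(\cdot-\ell)\|^2\leq C\ell\|g\|^2.\]
Likewise $\|r-r_{\sqrt h}\|^2\leq C\|r\|_\infty h\|g\|^2\leq C\sqrt h\|g\|^2$. Summing over dyadic scales gives $\|r-r_\ell\|\leq C\sqrt\ell\,\|g\|$ for $\ell=2^j\sqrt h\leq8$. Choose such an $\ell$ in $[4/R,8/R]$. The multiplier of $r\mapsto r-r_\ell$ then has modulus at least $1/2$ for $|\xi|\geq R$, which proves (i).

(ii) Let $S(t)=\P(\tau>t)\1_{t\geq0}$. Subtract from \eqref{eq:R2} the same identity for $g=0$. By \eqref{eq:L} and Lemma~\ref{lm:isi}(i),
\[|S*\tilde r(t)|=\Big|\int_{-\infty}^tr(s)\,\E\big[(L_s-1)\1_{\tau>t-s}\big]ds\Big|\leq C\sqrt h\int_{-\infty}^tr(s)\,d(s)\,\e^{s-t}ds.\]
The Cauchy--Schwarz inequality and \eqref{eq:rb} give $\|S*\tilde r\|^2\leq Ch\int r\,d^2\leq Ch\|g\|^2$. It remains to note that $\|S-\1_{[0,T]}\|_{L^1(\R)}=\E|\tau-T|\leq C\sqrt h$.

(iii) By \eqref{eq:R1}, the left side equals $\int r(s)\,\E[(L_s-1)\varphi(s+\tau)]\,ds$. Write
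\[\varphi(s+\tau)=\varphi(s+T)-\Gamma\varphi'(s+T)+\varrho(s).\]
Taylor's formula gives $\|\varrho\|_{H^1}\leq\big(|\tau-T+\Gamma|+(\tau-T)^2\big)\|\varphi\|_{H^3}$, so $\E\|\varrho\|_{H^1}^2=o(h)\|\varphi\|_{H^3}^2$. We have $\E L_s=1$ and, since $\theta\geq T$, also $\E[(L_s-1)\Gamma]=hb(s)$. The contribution of $\varrho$ is at most
\[\Big(Ch\int r\,d^2\Big)^{1/2}\Big(\E\int r\varrho^2\Big)^{1/2}=o(h)\,\|g\|\,\|\varphi\|_{H^3}.\qedhere\]
\end{proof}

\section{Global stability below the critical coupling}\label{sec:stab}

In this section $\Lambda=2IK/\varepsilon$.

\begin{proof}[Proof of Theorem~\ref{th:wp}]
Suppose that $\sigma_0\leq\sigma\leq\sigma_0+Jr$. Then \eqref{eq:count} gives $\int_t^{t+1}r\leq K$ as soon as $hJ\leq(1-v_r)/2$, so Lemma~\ref{lm:bounds} applies. This covers every solution of \eqref{eq:LIF}, on its interval of existence. It also covers the truncated equation with rate $\sigma_0/(1-\min(Jm,1/2))$, which is globally well posed by Picard iteration because this rate is bounded and Lipschitz in total variation.

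By Lemma~\ref{lm:bounds}, $Jm<1/2$ for $t\geq t_1$, and for all $t\geq0$ if $\mu_0$ satisfies the stated condition. On these time ranges the two equations have the same solutions. For $J<1$ the Picard iteration needs no truncation.

Steady states correspond to fixed points of $\bar\sigma\mapsto\sigma_0+J/\E\tau$, and these lie in $[\sigma_0,\sigma_0+JK]$. The map sends this interval into itself. Changing $\bar\sigma$ by a constant $g$ changes $\E\tau$ by $\E[(L_0-1)(\tau-T)]$, which is $O(h|g|)$ by \eqref{eq:L}. So the map is a contraction.
\end{proof}

The nonlinear equation says that $g=J\tilde r$. The main estimate is that a compactly supported perturbation cannot come close to satisfying this relation.

\begin{proposition}\label{pr:main}
There is $C$ such that, for $h$ small, $0\leq J\leq J_*-\varepsilon$, and every compactly supported admissible $g$,
\[\|g\|\leq C\,\|g-J\tilde r\|.\]
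\end{proposition}

\begin{proof}
Otherwise there is a sequence with $h\to0$, $g\neq0$ and $\|g-J\tilde r\|=o(\|g\|)$, along which $J$ converges to a limit that we still denote by $J$. Put $n=\|\tilde r\|$. Then $n>0$, $\|g\|\leq Cn$, and $g=J\tilde r+o(n)$ in $L^2$. By \eqref{eq:b}, $\|b\|_{H^1}\leq Cn$. No bound on $n$ is assumed.

\medskip\noindent\emph{Step 1. Concentration of frequencies.}
Consider the probability measures $|\mathcal F\tilde r(\xi)|^2d\xi/(2\pi n^2)$, where $\mathcal F$ is the Fourier transform. They are tight by Proposition~\ref{pr:resp}(i). By Proposition~\ref{pr:resp}(ii), every limit is carried by the zeros of $\mathcal F\1_{[0,T]}$. Along a subsequence they therefore converge weakly to
\[\sum_{k\neq0}p_k\,\delta_{k\omega},\qquad\sum_{k\neq0}p_k=1.\]
This determines, up to $o(n^2)$, every quadratic form in $\tilde r$ with a bounded continuous multiplier. In particular $\|\tilde r(\cdot+T)-\tilde r\|=o(n)$.

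Fix $0<\beta<\min(1/2,D^2)$ and a smooth even probability density $\eta$ supported in $[-\beta,\beta]$. Set
\[\rho=(1-\beta)\,\eta*r+\beta\bar r,\qquad\tilde\rho=\rho-\bar r,\qquad\psi=\log(\rho/\bar r),\qquad\mathcal I=\int\rho\,\psi'^2,\]
and $e_k=(1-\beta)\mathcal F\eta(k\omega)$. In Steps 2 and 3 the error terms may depend on $\beta$. The function $\rho$ is bounded below, and by \eqref{eq:rb} it is bounded together with its derivatives, uniformly in $h$. Hence $\psi\in L^1$, $\|\psi\|_{W^{2,\infty}}=O(1)$ and $\|\psi\|_{H^2}=O(n)$. Moreover $\rho(\cdot+T)-\rho$ and $\psi(\cdot+T)-\psi$ are $o(n)$ in $L^2$.

\medskip\noindent\emph{Step 2. Entropy balance.}
We apply Proposition~\ref{pr:resp}(iii) with $\varphi=(1-\beta)\,\eta*\psi$. Let $X(s)=\psi(s+\tau)-\psi(s+T)$. The left side is
\[\int\rho\,\big(\psi-\E\psi(\cdot+\tau)\big)=\int\rho\log\frac{\rho}{\E\rho(\cdot+\tau)}+\int\rho\,\big(\log\E\e^X-\E X\big).\]
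The first term is at least $\int(\rho-\E\rho(\cdot+\tau))=0$. Since $X$ is bounded,
\[\log\E\e^X-\E X=\tfrac12\Var X+O(\E|X|^3).\]
Furthermore $|X|\leq C|\tau-T|$, $\|X\|\leq Cn|\tau-T|$, and $\|X-(\tau-T)\psi'(\cdot+T)\|\leq Cn(\tau-T)^2$. By Lemma~\ref{lm:isi}, the second term equals
\[hD\int\rho\,\psi'(\cdot+T)^2+o(hn^2)=hD\,\mathcal I+o(hn^2).\]
The last equality uses $\|\rho(\cdot+T)-\rho\|=o(n)$ and $\|\psi'^2\|=O(n)$.

On the right side, $\|\varphi'(\cdot+T)-\varphi'\|_{H^1}=o(n)$, so \eqref{eq:rb} allows us to remove the shift by $T$. We obtain
\[D\,\mathcal I\leq-\int r\,b\,\varphi'+o(n^2)=\int b'\tilde\rho-\int\mathcal C\,\psi'+o(n^2),\]
where
\[\mathcal C(s)=(1-\beta)\int\eta(s-u)\,r(u)\big(b(u)-b(s)\big)du-\beta\bar r\,b(s).\]
For $|s-u|\leq\beta$ we have $(b(u)-b(s))^2\leq\beta\int_{u-\beta}^{u+\beta}b'^2$. The Cauchy--Schwarz inequality and \eqref{eq:rb} then give
\[\int\frac{\mathcal C^2}\rho\leq2\iint\eta(s-u)\,r(u)\big(b(u)-b(s)\big)^2du\,ds+2\beta\bar r\|b\|^2\leq C_0\beta n^2,\]
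with $C_0$ independent of $\beta$. Hence $|\int\mathcal C\psi'|\leq\sqrt\beta\,(\mathcal I+C_0n^2)$.

By \eqref{eq:b}, the map $g\mapsto b'$ has the bounded multiplier $i\xi(Z(T)\e^{i\xi T}-Z(0))/(1+i\xi)$. Its real part at $k\omega$ is $\zeta k^2\omega^2/(1+k^2\omega^2)$. Step 1 therefore yields
\begin{equation}\label{eq:upper}
(D-\sqrt\beta)\,\frac{\mathcal I}{n^2}\leq J\zeta\sum_{k\neq0}p_ke_k\frac{k^2\omega^2}{1+k^2\omega^2}+C_0\sqrt\beta+o(1).
\end{equation}

\medskip\noindent\emph{Step 3. Lower bound on the Fisher information.}
Let $\Phi(s)=\int_0^T(1-u/T)\,\tilde\rho(s-u)\,du$. This function is bounded and $\|\Phi\|=O(n)$. The multiplier defining it equals $1/(ik\omega)$ at $k\omega$. It is an approximate primitive of $\tilde\rho$:
\[\Phi'=\tilde\rho-T^{-1}\1_{[0,T]}*\tilde\rho=\tilde\rho+o(n)\quad\text{in }L^2.\]
Since $\int\Phi'\Phi^2=0$, the cubic term drops out of $\int\rho\,\Phi^2$, and we have
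\[\int\rho\,\Phi^2=\bar r\|\Phi\|^2+o(n^2),\qquad\int\rho'\Phi=-\|\tilde\rho\|^2+o(n^2).\]
Expanding $\int\rho\,(\psi'+T\omega^2\Phi)^2\geq0$ and using $\bar r\to1/T$, we obtain the analogue of \eqref{eq:fisher}:
\begin{equation}\label{eq:lower}
\frac{\mathcal I}{n^2}\geq T\omega^2\sum_{k\neq0}p_ke_k^2\Big(2-\frac1{k^2}\Big)+o(1).
\end{equation}

\medskip\noindent\emph{Step 4. Conclusion.}
Combine \eqref{eq:upper} and \eqref{eq:lower}, let $h\to0$, and then let $\beta\to0$. Since $|e_k|\leq1$ and $e_k\to1$,
\[DT\omega^2\sum_{k\neq0}p_k\,(2-k^{-2})\leq J\zeta\sum_{k\neq0}\frac{p_k}{1+k^{-2}\omega^{-2}}.\]
The function $x\mapsto(2-x)(1+x\omega^{-2})$ is concave, so on $[0,1]$ it is at least $\min(2,1+\omega^{-2})$. Taking $x=k^{-2}$, we find $J\geq J_*$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stab}]
Let $\bar\sigma$ be the rate of the steady state. For a global solution put $\Delta(t)=\|\mu_t-\bar\mu\|_\TV$ and $g=\sigma-\bar\sigma=J(r-\bar r)$. Let $t_1\leq s_1<s_2$. By Lemma~\ref{lm:bounds}, $g^\circ=g\1_{[s_1,s_2]}$ is admissible. Let $\mu^\circ$ and $r^\circ$ be the corresponding entire solution and firing rate.

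The defect $g^\circ-J(r^\circ-\bar r)$ vanishes before $s_1$. It equals $J(r-r^\circ)$ on $[s_1,s_2]$, and $J(\bar r-r^\circ)$ after $s_2$. On $[s_1,s_2]$ the solutions $\mu$ and $\mu^\circ$ have the same input, and $\mu^\circ_{s_1}=\bar\mu$. By \eqref{eq:forget}, the defect is thus bounded by
\[C_h\e^{-\gamma(t-s_1)}\Delta(s_1)\quad\text{on }[s_1,s_2],\qquad C_h\e^{-\gamma(t-s_2)}\big(\Delta(s_1)+\Delta(s_2)\big)\quad\text{after }s_2.\]
Proposition~\ref{pr:main} gives
\[\int_{s_1}^{s_2}g^2\leq C_h\big(\Delta(s_1)^2+\Delta(s_2)^2\big).\]
As $\Delta\leq2$, we get $g\in L^2(t_1,\infty)$, and then $\Delta(t)\to0$ by \eqref{eq:forget}. Letting $s_2\to\infty$ and using \eqref{eq:forget} again, we find
\[\sup_{t\geq s}\Delta(t)^2+\int_s^\infty\Delta^2\leq C_h\Delta(s)^2\qquad(s\geq t_1).\]
We conclude as in Datko's theorem \cite{Da}. The function $E(s)=\int_s^\infty\Delta^2$ satisfies $E\leq-C_hE'$, and $\Delta(t)^2\leq C_hE(t-1)$ for $t\geq t_1+1$. Hence $\Delta(t)\leq C_h\e^{-at}\Delta(t_1)$ for $t\geq t_1$, with $a>0$ independent of the solution.

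It remains to show that $\Delta\leq C_h\Delta(0)$ on $[0,t_1]$. This is clear if $J\Delta(0)\geq1/4$. Otherwise, compare $\mu_t$ with the linear solution that has the same input for $t\geq0$ and equals $\bar\mu$ for $t\leq0$. Lemma~\ref{lm:bounds} applies to the latter at all times, so $m\leq K\sqrt h+\Delta(0)$ and $Jm\leq1/2$. Then $|g|\leq C_h\Delta$, and Gr\"onwall's lemma applied to \eqref{eq:forget} gives the claim.
\end{proof}

\section{Oscillations above the critical coupling}\label{sec:osc}

\begin{proof}[Proof of Theorem~\ref{th:osc}(i)]
Let $\bar\sigma$ be the rate of the steady state, $(M_t)$ the corresponding linear semigroup, and $\bar m=\bar\mu(A)=\bar r/\bar\sigma$. For a small bounded perturbation $g$, Duhamel's formula reads $\mu_t-\bar\mu=\int_{-\infty}^tg(s)\,\mu_s\B M_{t-s}\,ds$. Hence
\[\tilde r=\bar mg+\kappa*g+\mathcal N(g),\qquad\kappa(t)=\bar\sigma\,\bar\mu\B M_t\1_A\quad(t\geq0),\]
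where $|\kappa(t)|\leq C_h\e^{-\gamma t}$ and
\[\mathcal N(g)(t)=g(t)\big(m(t)-\bar m\big)+\bar\sigma\int_{-\infty}^tg(s)\,(\mu_s-\bar\mu)\B M_{t-s}\1_A\,ds.\]
Set $\chi(\lambda)=\bar m+\int_0^\infty\e^{-\lambda t}\kappa(t)\,dt$. We first show that $1-J\chi$ has a zero with positive real part.

Let $g$ be compactly supported and admissible, and let $0<\re\lambda<1/2$. Subtract from \eqref{eq:R1} the same identity for $g=0$, and take Laplace transforms:
\[(1-\E\e^{-\lambda\tau})\int\tilde r(t)\,\e^{-\lambda t}dt=\int r(s)\,\e^{-\lambda s}\,\E\big[(L_s-1)\e^{-\lambda\tau}\big]ds.\]
The right side converges by \eqref{eq:L}. To first order in $g$ we have $L_s-1=\bar\sigma^{-1}\int_0^\theta g(s+u)\,d\tilde N_u$. Linearizing the identity therefore gives
\[\chi(\lambda)=\bar m\,\frac{\E[\e^{-\lambda\tau}W]}{1-\E\e^{-\lambda\tau}},\qquad W=\int_0^\theta\e^{\lambda u}\,d\tilde N_u.\]

Take $\lambda=2\pi i/\E\tau+hz$, with $z$ in a compact subset of $\{\re z>0\}$. By Lemma~\ref{lm:isi},
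\[1-\E\e^{-\lambda\tau}=h(Tz+D\omega^2)+o(h),\qquad\e^{-\lambda\tau}=\e^{-\lambda T}(1+\lambda\Gamma)+o(\sqrt h)\quad\text{in }L^2(\P).\]
Moreover $\e^{-\lambda T}\to1$, $\bar m\sim h/(IT)$, $\E W=0$, $\E|W|^2=O(1/h)$, and
\[\E[\Gamma W]=h\bar\sigma\int_0^TZ(u)\,\e^{\lambda u}du\longrightarrow\frac{I\zeta}{1+i\omega}.\]
Thus, uniformly in $z$,
\[\chi(\lambda)\longrightarrow\frac\zeta T\,\frac{i\omega}{1+i\omega}\,\frac1{Tz+D\omega^2}.\]
The limit of $1-J\chi$ has a simple zero, whose real part is $D\omega^2(J/J_c-1)/T>0$. By Rouch\'e's theorem $1-J\chi$ has a zero with positive real part for small $h$, uniformly in $J\in[J_c+\varepsilon,1/\varepsilon]$.

Now fix $h$. Since $1-J\chi\to1-J\bar m>0$ at infinity in the right half-plane, there is a zero $\lambda$ with maximal real part $\alpha>0$. Write $|g|_\alpha=\sup_{t\leq0}\e^{-\alpha t}|g(t)|$. We use the Paley--Wiener theorem \cite[Ch.~2, Theorem~4.1]{GLS}: a kernel in $L^1(\R_+)$ whose Laplace transform omits the value $1$ on the closed right half-plane has a resolvent in $L^1(\R_+)$. Applied to $J\kappa(t)\e^{-2\alpha t}/(1-J\bar m)$, it shows that $g\mapsto g-J(\bar mg+\kappa*g)$ is invertible for the norm $|\cdot|_{2\alpha}$. By \eqref{eq:forget}, for small $g_1$ and $g_2$,
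\[|\mathcal N(g_1)-\mathcal N(g_2)|_{2\alpha}\leq C_h\big(|g_1|_\alpha+|g_2|_\alpha\big)\,|g_1-g_2|_\alpha.\]
For small $s>0$ the contraction principle then gives a solution of $g=J\tilde r$ on $(-\infty,0]$ with $|g-s\re\e^{\lambda t}|_{2\alpha}\leq C_hs^2$. It is not identically zero, and it tends to zero at $-\infty$. The associated family $(\mu_t)$ is the required solution.
\end{proof}

To construct periodic solutions we compare the periodic response of a neuron with its limit as $h\to0$. For $\nu\in\R$ and $y\in L^2(\T)$, let $b[y]$ be the periodic solution of $b'+b=\zeta y$. Let $\mathcal R_0(\nu,y)$ be the unique solution on $\T$ of
\begin{equation}\label{eq:FP}
D\rho''+\big((\nu+b[y])\rho\big)'=0,\qquad\int_\T\rho=1.
\end{equation}
It is positive, being the invariant density of a nondegenerate diffusion on the circle.

For $h>0$, take $\bar\sigma=\sigma_0+J/T$ and $P=\E\tau+h\nu$. Let $g(t)$ be $y(Tt/P)$ truncated at $\pm\Lambda h^{-1/2}$, and let $m$ come from the $P$-periodic solution with input $\bar\sigma+g$. Define
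\[\mathcal R_h(J,\nu,y)(x)=\frac{\sigma_0\,m(Px/T)}{1-Jm(Px/T)}.\]
On a given bounded set of triples $(J,\nu,y)$ with $J\geq0$, the function $g$ is admissible if $\Lambda$ is large. Lemma~\ref{lm:bounds} gives $0\leq\mathcal R_h\leq2IKh^{-1/2}$, with $K$ independent of $\Lambda$. Suppose that $\Lambda$ is large and that
\begin{equation}\label{eq:fp}
y=J\big(\mathcal R_h(J,\nu,y)-1/T\big).
\end{equation}
Then the truncation is inactive and $\bar\sigma+g=\sigma_0/(1-Jm)$. So \eqref{eq:fp} produces a $P$-periodic solution of \eqref{eq:LIF}.

\begin{lemma}\label{lm:conv}
On each such bounded set, $\mathcal R_h$ is continuous and compact with values in $L^2(\T)$, and $\mathcal R_h\to\mathcal R_0$ uniformly as $h\to0$.
\end{lemma}

\begin{proof}
Continuity follows from \eqref{eq:forget}. A neuron enters $A$ only at an input, so the total variation of $m$ over a period is at most $1+2\int\sigma\leq C_h$. This gives compactness.

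Let $h\to0$ along a sequence for which $J$ and $\nu$ converge and $y$ converges weakly. We keep the same letters for the limits, and identify functions of period $P\to T$ with functions on $\T$. Truncation changes $y$ by $o(1)$ in $L^1$, so the function $b$ of \eqref{eq:b} converges uniformly to $b[y]$. Also $\mathcal R_h=r\,(1+O(\sqrt h))$. By \eqref{eq:rb} and Proposition~\ref{pr:resp}(i), a subsequence of $r$ converges in $L^2$ to some $\rho$. By Proposition~\ref{pr:resp}(ii), $\int\rho=1$.

For $\varphi$ smooth and $P$-periodic, Lemma~\ref{lm:isi} gives
\[\varphi(s)-\E\varphi(s+\tau)=\varphi(s)-\E\varphi(s+\tau-P)=h\nu\varphi'(s)-hD\varphi''(s)+o(h).\]
Dividing Proposition~\ref{pr:resp}(iii) by $h$ shows that $\rho$ solves \eqref{eq:FP}. The values of $\mathcal R_0$ along the sequence also converge to $\rho$, since the drifts converge uniformly. This proves uniform convergence.
\end{proof}

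\begin{proof}[Proof of Theorem~\ref{th:osc}(ii)]
We use the Leray--Schauder degree \cite{De}, with the amplitude of the first harmonic as homotopy parameter. As in \cite{Ra}, a nodal property keeps the solutions away from the other harmonics. Write $y=sw$ with $s>0$ and $w=\cos(\omega x)+z$, where $z$ is orthogonal to $\cos\omega x$ and $\sin\omega x$. Then \eqref{eq:fp} becomes
\[F_h(s;J,\nu,z):=w-\frac Js\big(\mathcal R_h(J,\nu,sw)-1/T\big)=0.\]
Identify the plane of $(J,\nu)$ with the span of $\cos\omega x$ and $\sin\omega x$. Then $F_h(s;\cdot)$ is a compact perturbation of the identity of $L^2(\T)$.

\medskip\noindent\emph{Step 1. The limit problem at zero amplitude.}
For $h=0$ and $\rho=\mathcal R_0(\nu,sw)$, the function $u=(\rho-1/T)/s$ has mean zero, and \eqref{eq:FP} gives
\begin{equation}\label{eq:u}
\hat u_k=-\frac{\widehat{(\rho\,b[w])}_k}{\nu+iDk\omega}\qquad(k\neq0).
\end{equation}
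So $F_0$ extends to $s=0$ as a continuous compact perturbation of the identity. At $s=0$ it keeps the mean of $w$ and multiplies $\hat w_k$ by
\[1+\frac{J\zeta/T}{(1+ik\omega)(\nu+iDk\omega)}.\]
This factor vanishes exactly when $\nu=-D$ and $J\zeta=DT(1+k^2\omega^2)$. Since $\hat w_1\neq0$, the only zero of $F_0(0;\cdot)$ is $(J_c,-D,0)$. The derivative at this zero is block diagonal. It is invertible on the $z$ component, because the factors with $|k|\geq2$ are nonzero and tend to $1$. It is invertible in $(J,\nu)$, because $(J,\nu)\mapsto(1+i\omega)(\nu+iD\omega)+J\zeta/T$ is an affine bijection from $\R^2$ to $\mathbb C$. The zero therefore has index $\pm1$.

\medskip\noindent\emph{Step 2. Bounds on the zeros of $F_0$.}
Consider a zero with $s>0$ and $0\leq J\leq1/\varepsilon$. Then $w=Ju$, so $J>0$. The function $y=J(\rho-1/T)$ is bounded in $L^1$, so $b=b[y]$ is bounded in $L^\infty$. By \eqref{eq:u}, $|\hat\rho_k|\leq C/|k|$. This bounds $\|\rho\|$, and hence $s$. Formula \eqref{eq:u} also gives
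\[\|w\|\leq\frac{J\|\rho\|\,\|b[w]\|_\infty}{|\nu|}\leq\frac C{|\nu|}\|w\|,\qquad\|w\|_{H^1}\leq C\|w\|.\]
The first inequality bounds $\nu$.

It remains to bound $\|w\|$. Integrating \eqref{eq:FP} once shows that $b$ solves the autonomous equation
\[D(b''+b')+(\nu+b)(b'+b+J\zeta/T)=\text{constant}.\]
Since $\hat b_1\neq0$, its minimal period is $T$, and $(b,b')$ traces a simple closed curve. By Hopf's Umlaufsatz the tangent $(b',b'')$ makes one full turn. Whenever $b'=0$, the tangent is vertical and has angular velocity $-1$. Hence $b'$ has exactly two zeros per period, both simple. It therefore has the same sign as some trigonometric polynomial of degree one and unit norm.

Suppose that $\|w\|\to\infty$ along a sequence of zeros. By the $H^1$ bound, a subsequence of $w/\|w\|$ converges in $L^2$ to some $w_\infty\neq0$ with zero mean and no first harmonic. Then $b[w_\infty]'$ is nonzero and orthogonal to all trigonometric polynomials of degree at most one. But in the limit its product with one such nonzero polynomial is nonnegative. This is a contradiction.

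\medskip\noindent\emph{Step 3. The degree argument.}
Choose $R>D$ and $S$ strictly larger than the bounds just found for $|\nu|$, $\|z\|$ and $s$. For $J_1\in[J_c+\varepsilon,1/\varepsilon]$, let
\[U=\{0<J<J_1,\ |\nu|<R,\ \|z\|<R\}.\]
The zeros of $F_0$ with $s\geq0$ and $0\leq J\leq1/\varepsilon$ form a compact set. By Step 1 there is $s_0>0$ such that none of them has both $s\leq s_0$ and $J\geq J_c+\varepsilon$. Thus $F_0$ has no zero on $[0,s_0]\times\partial U$, none on $\{S\}\times\overline U$, and none on the faces $J=0$, $|\nu|=R$ and $\|z\|=R$ for $0\leq s\leq S$. By compactness, $\|F_0\|$ is bounded below on these sets, uniformly in $J_1$.

By Lemma~\ref{lm:conv}, $F_h\to F_0$ uniformly for $s_0\leq s\leq S$. For small $h$, the degree of $F_h(s_0;\cdot)$ on $U$ is therefore $\pm1$, and that of $F_h(S;\cdot)$ is $0$. By homotopy invariance, $F_h$ has a zero on $[s_0,S]\times\partial U$. It can only lie on the face $J=J_1$.

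This zero gives a periodic solution with coupling $J_1$ and period $P=\E\tau+h\nu=T+O(\sqrt h)$. Lemma~\ref{lm:bounds} gives $m\leq K\sqrt h$. The firing rate is $r(t)=1/T+y(Tt/P)/J_1$, and its first harmonic has amplitude $s/J_1\geq\varepsilon s_0$. In particular $P$ is the minimal period.
\end{proof}

\section{Conclusion}

For small jumps and suprathreshold drive, the LIF network has a transition at the explicit coupling \eqref{eq:Jc}. When $T\leq2\pi$, no other attractor coexists with the asynchronous state for $J\leq J_c-\varepsilon$, so the linear stability calculation describes the global dynamics. Above $J_c$ the steady state is still unique, but it is unstable. The rhythms found there have a bounded firing rate. Synchrony thus sets in through bounded oscillations, at couplings much smaller than those for which blow-up is known to be unavoidable.

Several questions remain. Our value of $h_0$ comes from compactness and is not explicit, and we do not treat $I\leq1$. The problem of \cite{DG} for $J<1$ is therefore settled here for small jumps with $I>1$, not for all parameters. When $T>2\pi$ we do not know what happens between $J_*$ and $J_c$. We have not proved that the periodic solutions are unique or attracting. Finally, for $J\geq1$ a very concentrated initial measure may blow up before time $t_1$, and we do not discuss its continuation.

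\begin{appendices}
\section{The interspike interval}\label{app}

\begin{proof}[Proof of Lemma~\ref{lm:isi}]
(i) Let $t_2=\log\frac{2I}{I-1}$. From any initial potential, a neuron that has not fired by time $t_2$ has potential at least $h\int_0^{t_2}\e^{u-t_2}dN_u$. This variable has mean at least $(I+1)/2>1$ and variance $O(h)$. By Chebyshev's inequality and the Markov property, $\P(\tau>jt_2)\leq(Ch)^j$. This gives the tail bound.

The time $\tau$ is the first time at which the potential without reset reaches $1$. That potential equals $v_*(t)+X_t+O(h)$, where
\[v_*(t)=I-(I-v_r)\e^{-t},\qquad X_t=h\int_0^t\e^{u-t}d\tilde N_u.\]
Let $X^*=\sup_{t\leq T+1}|X_t|$. The Burkholder--Davis--Gundy inequality for the martingale $\e^tX_t$ gives $\E(X^*)^p\leq C_ph^{p/2}$. We have $v_*(T)=1$ and $v_*'\geq c$ on $[0,T+1]$. So for a small constant $c'>0$, on the event $\{X^*\leq c'\}$ we have $\tau\leq T+1$ and
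\begin{equation}\label{eq:hit}
v_*(\tau)-v_*(T)=-X_\tau+O(h),
\end{equation}
since the overshoot is at most $h$. On this event $|\tau-T|\leq C(X^*+h)$. Its complement has probability $O(h^j)$ for every $j$. The tail bound and the Cauchy--Schwarz inequality then give the moment bounds.

(ii) By Doob's inequality, $\E\sup_{|t-T|\leq\ell}|X_t-X_T|^2\leq Ch\ell$ for small $\ell$. Since $\tau\to T$ in probability, $(X_\tau-X_T)/\sqrt h\to0$ in probability. Now $v_*'(T)=I-1$ and $X_T=(I-1)\Gamma$. So \eqref{eq:hit} shows that $(\tau-T+\Gamma)/\sqrt h\to0$ in probability. Its fourth moment is bounded, so the convergence holds in $L^2$. Finally $\E\Gamma=0$ and $\E\Gamma^2=h^2\bar\sigma\int_0^TZ^2=2Dh+O(h^2)$.

(iii) The density of $\tau$ is $\bar\sigma\,\P(\tau>t,\,V_t\in A)$. For $t\geq t_1$ this probability is at most $K\sqrt h$ by Lemma~\ref{lm:bounds}. For $t\leq t_1$ it is $O(h)$, by the count of inputs in the proof of that lemma. Hence $Y=(\tau-T)/\sqrt h$ has a density bounded by $C$, and $\P(|Y|\leq C_1)\geq3/4$ for some constant $C_1$.

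Let $\xi'=\xi\sqrt h\neq0$, so that $\xi\tau=\xi'Y+\xi T$. For $0<\ell<1$, consider the set of $x\in[-C_1,C_1]$ such that $\xi'x+\xi T$ lies within distance $\ell$ of $2\pi\Z$. Its length is at most $C\ell(1+1/|\xi'|)$. With $\ell=c\min(1,|\xi'|)$ and $c$ small, $Y$ falls in this set with probability at most $1/4$. Therefore
\[1-\E\cos(\xi\tau)\geq\tfrac12(1-\cos\ell)\geq c\min(1,h\xi^2).\qedhere\]
\end{proof}
\end{appendices}

\end{document}
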